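\documentclass[11pt]{article}
\usepackage{amssymb,amsmath,amsthm,enumitem,geometry}
\usepackage[round]{natbib}
\usepackage[colorlinks,citecolor=blue,urlcolor=blue]{hyperref}

\newcommand{\E}{{\mathbb E}}
\renewcommand{\P}{{\mathbb P}}
\newcommand{\Q}{{\mathbb Q}}
\newcommand{\C}{{\mathbb C}}
\newcommand{\R}{{\mathbb R}}
\newcommand{\D}{{\mathbb D}}
\newcommand{\Bcal}{{\mathcal B}}
\newcommand{\Dcal}{{\mathcal D}}
\newcommand{\Fcal}{{\mathcal F}}
\newcommand{\Kcal}{{\mathcal K}}
\newcommand{\Rcal}{{\mathcal R}}
\newcommand{\ii}{{\rm i}}
\newcommand{\e}{{\rm e}}
\newcommand{\id}{{\rm Id}}
\newcommand{\one}{{\bf 1}}
\DeclareMathOperator{\tr}{tr}
\DeclareMathOperator{\re}{Re}
\DeclareMathOperator{\im}{Im}
\DeclareMathOperator{\Var}{Var}
\DeclareMathOperator{\diag}{diag}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{corollary}[theorem]{Corollary}
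\newtheorem{lemma}[theorem]{Lemma}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{example}[theorem]{Example}
\newtheorem{remark}[theorem]{Remark}
\numberwithin{equation}{section}
\setlist[enumerate]{label=(\roman*)}

\begin{document}

\title{The affine Volterra transform formula:\\ maximal domain and continuation to the cut plane}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
We study the exponential-affine transform formula for affine Volterra processes with an arbitrary state space and an arbitrary locally square integrable kernel. The martingale hypothesis in the theorem of Abi Jaber, Larsson and Pulido turns out to be equivalent to integrability of the exponential. For interior initial conditions, integrability also forces the complex Riccati--Volterra equation to have a solution. We then go beyond the region of integrability. After a normalization of the coefficients that leaves the process unchanged, the equation never explodes when its data are a non-real multiple of real data. It follows that every real linear functional of the process is infinitely divisible, with a L\'evy density that is completely monotone on each half-line, although the process itself need not be infinitely divisible. In particular, the moment generating function of the log-price in the rough Heston model continues analytically, without zeros, to all non-real arguments.
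\\[2ex]
\noindent\textbf{Keywords:} affine Volterra processes, Riccati--Volterra equations, exponential moments, Pick functions, infinite divisibility, rough volatility.
\\[2ex]
\noindent\textbf{MSC2020 classifications:} 60H20 (primary), 45D05, 60E07, 91G20 (secondary).
\end{abstract}

\section{Introduction}

Let $X$ be a continuous process with values in a set $E\subseteq\R^d$ that satisfies
\begin{equation}\label{SVE}
X_t=X_0+\int_0^tK(t-s)b(X_s)ds+\int_0^tK(t-s)\sigma(X_s)dW_s,\qquad t\ge0.
\end{equation}
Here $W$ is a Brownian motion, $X_0$ is deterministic, $K\in L^2_{\rm loc}(\R_+,\R^{d\times d})$, and $\sigma$ is continuous. Suppose that $\sigma\sigma^\top=a$ on $E$, where
\[
a(x)=A^0+x_1A^1+\cdots+x_dA^d,\qquad b(x)=b^0+Bx,
\]
and the matrices $A^i$ are symmetric. These are the \emph{affine Volterra processes} of \citet{ALP}. The constant kernel $K\equiv\id$ gives the classical affine diffusions, and a power kernel gives the rough Heston model of \citet{ER}.

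The main theorem of \citet[Theorem~4.3]{ALP} concerns the linear functionals
\begin{equation}\label{xi}
\xi=uX_T+(f*X)_T,\qquad u\in(\C^d)^*,\quad f\in L^1([0,T],(\C^d)^*).
\end{equation}
Write $A(v)=(vA^1v^\top,\ldots,vA^dv^\top)$. Assume that the \emph{Riccati--Volterra equation}
\begin{equation}\label{Ric}
\psi=uK+\Big(f+\psi B+\frac12A(\psi)\Big)*K
\end{equation}
has a solution $\psi\in L^2([0,T],(\C^d)^*)$, and set
\begin{equation}\label{Y}
Y_t=\E[\xi\mid\Fcal_t]+\frac12\int_t^T\psi(T-s)\,a(\E[X_s\mid\Fcal_t])\,\psi(T-s)^\top ds.
\end{equation}
The theorem says that $\e^Y$ is a local martingale and that, if it is a true martingale,
\begin{equation}\label{formula}
\E[\e^\xi\mid\Fcal_t]=\e^{Y_t},\qquad t\le T.
\end{equation}
There are thus two hypotheses: existence of $\psi$, and the martingale property. They are verified in that paper for Gaussian processes, and for the square-root and Heston models under monotonicity conditions on $K$ and sign conditions on $(u,f)$. In later extensions, such as \citet{AKO,BLP,AAS,GKOS,GO}, they are again assumed or checked for particular models.

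Our first result, Theorem~\ref{T:domain}, removes both hypotheses. If $\psi$ exists, then $\e^Y$ is a martingale exactly when $\E|\e^\xi|<\infty$. If $X_0$ is an interior point of $E$, then $\E|\e^\xi|<\infty$ also implies that $\psi$ exists. So \eqref{formula} holds whenever its left-hand side makes sense. Nothing is required of $K$ or $E$ beyond the existence of the process. For $K\equiv\id$, results of this kind are due to \citet{FM} on the canonical state space and to \citet{SV} on closed convex state spaces; see also \citet{KM}. For the log-price in the rough Heston model they are due to \citet{GGP}.

Our second result, Theorem~\ref{T:pick}, goes beyond integrability. Let $u$ and $f$ be real. We show that \eqref{Ric} with data $(zu,zf)$ has a solution for \emph{every} $z\in\C\setminus\R$ and every $T$, however large the real part of $z$ may be. This needs only a normalization of the matrices $A^i$ that does not change $X$. Moreover, there is a finite measure $\mu$ with compact support such that
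\begin{equation}\label{intro:pick}
\log\E[\e^{z\xi}]=z\,\E[\xi]+\int_\R\frac{z^2}{1-sz}\,\mu(ds)
\end{equation}
near $z=0$, and the Riccati--Volterra equation computes the right-hand side on all of $\C\setminus\R$. In particular $\xi$ is infinitely divisible. This does not come from a branching property: Wishart processes, for example, need not be infinitely divisible. As far as we know, \eqref{intro:pick} is new at this level of generality even for $K\equiv\id$.

The closest precedents for \eqref{intro:pick} concern the classical Heston model, where explicit formulas are available. There \citet{Luc} showed that the singularities of the moment generating function are real, and \citet{BFU} wrote the law of the log-price as an infinite convolution of Bessel-type laws. In the rough Heston model, analytic continuation to a cone is the basis of the pricing method of \citet[Section~2.2]{BIL}, who assume it and report that they could not prove it. Corollary~\ref{C:heston} proves it.

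On a general state space we have no comparison principle for \eqref{Ric}, and we use complex analysis instead, as \citet{SV} do in the Markov case. For the first result we regard $z\mapsto\E[\e^{z\xi}\mid\Fcal_t]$ as a martingale with values in a space of holomorphic functions. A pole of the Riccati solution would force this martingale to have a zero at a deterministic place where it also diffuses, which is impossible. For the second result we alternate short Riccati steps with a smoothing in $z$ that preserves a positive imaginary part. Square integrability of $K$ is what makes the total smoothing error vanish.

Section~\ref{S:sys} rewrites the problem in terms of forward variances and proves the martingale statements. Sections~\ref{S:domain} and~\ref{S:pick} contain the two main theorems, and Section~\ref{S:heston} applies them to the Volterra Heston model. Two auxiliary lemmas are proved in the appendices.

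\subsection*{Notation}
Elements of $(\C^n)^*$ are row vectors, and $\top$ is transposition without conjugation. Vectors and matrices carry the Euclidean norm $|\cdot|$, and $\succeq$ is the semidefinite order. We write $\|\cdot\|$ and $\|\cdot\|_1$ for the $L^2$ and $L^1$ norms on the time interval at hand, and $\D$ for the open unit disc. Conditional expectations of nonnegative variables may take the value $\infty$. All filtrations satisfy the usual conditions.

\section{Forward variance systems}\label{S:sys}

We use three facts from \citet[Lemmas~3.1, 4.2 and~4.4]{ALP}. First, $\sup_{t\le T}\E|X_t|^p<\infty$ for all $p\ge2$ and $T<\infty$. Second, $\E[X_t]$ is continuous in $t$ and determined by $(K,b,X_0)$, and
\begin{equation}\label{voc}
X_t=\E[X_t]+\int_0^tE_B(t-s)\sigma(X_s)dW_s
\end{equation}
for a real kernel $E_B\in L^2_{\rm loc}$ determined by $K$ and $B$. Third, \eqref{Ric} is equivalent to
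\begin{equation}\label{Ric2}
\psi=g+\frac12A(\psi)*E_B,\qquad g=uE_B+f*E_B.
\end{equation}

We need to restart \eqref{voc} at later times and to add independent copies of it. The following setting allows both. It is a matrix version of the forward variance formulation of \citet{GK}.

Fix $n\ge1$ and a locally square integrable function $k$ on $\R_+$ whose values are linear maps from $\R^n$ to the symmetric $n\times n$ matrices. Put $\kappa(\tau)=\|k\|_{L^2(0,\tau)}$, using the operator norm. Let $I=[t_0,t_1]$ be an interval of length $|I|$. For $q\in L^1(I,\C^{n\times n})$ define the row-vector-valued function $\Kcal q$ by
\[
(\Kcal q)(s)\,w=\int_s^{t_1}\tr\big(q(r)\,k(r-s)w\big)dr,\qquad w\in\R^n.
\]
Then $\Kcal q=\Kcal(q^\top)$, and Young's inequality gives $\|\Kcal q\|\le\kappa(|I|)\|q\|_1$. Let $\Dcal(I)$ be the set of $h\in L^2(I,(\C^n)^*)$ for which
\begin{equation}\label{ric}
\varphi=h+\frac12\Kcal(\varphi^\top\varphi)
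\end{equation}
has a solution $\varphi\in L^2(I,(\C^n)^*)$. Up to translation, this set depends only on $k$ and $|I|$. By Lemma~\ref{L:det}, it is open, it contains every $h$ with $\kappa(|I|)\|h\|\le1/4$, and $\varphi$ is unique and holomorphic in $h$.

\begin{definition}
A \emph{system} on $I$ consists of a stochastic basis, a Brownian motion $W$ of any finite dimension, and a predictable matrix-valued process $\sigma$ with $n$ rows, subject to the following conditions. With $M=\int_{t_0}^\cdot\sigma\,dW$ and $V=\sigma\sigma^\top$, one has $\sup_{t\in I}\E|V_t|^p<\infty$ for all $p\ge2$, and
\begin{equation}\label{V}
V_t=\E[V_t\mid\Fcal_{t_0}]+\int_{t_0}^tk(t-s)dM_s,\qquad t\in I.
\end{equation}
The system is \emph{elliptic} if there is $c>0$ such that $\E[V_t]\succeq c\,\id$ for all $t\in I$.
\end{definition}

A system restricts to a system on any subinterval. In an elliptic system, the Cauchy--Schwarz inequality shows that
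\begin{equation}\label{ell}
\E[\one_{\Omega_0}V_t]\succeq\frac c2\,\id\quad\text{for all $t\in I$, whenever $\P(\Omega_0)$ is close enough to one.}
\end{equation}
If also $\Omega_0\in\Fcal_{t_0}$, then conditioning on $\Omega_0$ gives another elliptic system.

For $q\in L^1(I,\C^{n\times n})$ and $t\in I$, write $q^t=q\one_{[t,t_1]}$ and
\[
F_t(q)=\int_t^{t_1}\tr\big(q(r)\,\E[V_r\mid\Fcal_t]\big)dr.
\]
We have $\E|F_t(q)|^2\le C\|q\|_1^2$, with $C$ independent of $t$. By \eqref{V} and the stochastic Fubini theorem \citep[Theorem~2.2]{Ver},
\begin{equation}\label{fub}
F_t(q)+\int_{s}^t\tr(q(r)V_r)dr=F_{s}(q)+\int_{s}^t\Kcal q\,dM,\qquad t_0\le s\le t\le t_1.
\end{equation}
Given $h\in\Dcal(I)$ with solution $\varphi$, define
\[
Z_t=\int_{t_0}^th\,dM+\frac12F_t(\varphi^\top\varphi).
\]
Then $Z_{t_1}=\int_Ih\,dM$, and \eqref{ric} and \eqref{fub} give
\begin{equation}\label{dZ}
dZ_t=\varphi(t)\,dM_t-\frac12\varphi(t)V_t\varphi(t)^\top dt.
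\end{equation}

To place $X$ in this setting, let $U\subseteq\R^d$ be the span of the ranges of $A^0,\ldots,A^d$, and identify $U$ isometrically with $\R^n$. (If $U=\{0\}$, then $X$ is deterministic, \eqref{Ric} is linear, and all our statements are trivial.) By \eqref{voc}, $\sigma_t=\sigma(X_t)$ defines a system on $[0,T]$ with
\[
V_t=a(X_t),\qquad k(r)w=\sum_{i=1}^d(E_B(r)w)_i\,A^i.
\]
The vector $A(\psi)$ depends only on the restriction of $\psi$ to $U$. Hence \eqref{Ric} has a solution in $L^2$ on $[0,T]$ if and only if the function $h(s)=g(T-s)|_U$ belongs to $\Dcal([0,T])$. Moreover $\xi=\E[\xi]+\int_0^Th\,dM$, and when the solution exists,
\begin{equation}\label{dict}
\varphi(s)=\psi(T-s)|_U,\qquad Y=\E[\xi]+Z.
\end{equation}

The next lemma adapts the change of measure in \citet[Lemma~7.3]{ALP}. It needs no H\"older estimates, so it applies to every kernel.

\begin{lemma}\label{L:gir}
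In any system, let $\alpha\in L^2(I,(\R^n)^*)$. Then the stochastic exponential $L$ of $\int\alpha\,dM$ is a martingale. Under $d\Q=L_{t_1}d\P$ one has $\sup_{t<t_1}\E_\Q|V_t|^2<\infty$.
\end{lemma}

\begin{proof}
Let $\tau_m$ be the first time at which $\int_{t_0}^\cdot|\alpha|^2|V|ds$ reaches $m$, or $t_1$ if there is no such time. By Novikov's condition, $d\Q_m=L_{\tau_m}d\P$ is a probability measure, and it agrees with $\P$ on $\Fcal_{t_0}$. The function $e_m(t)=\E_{\Q_m}[|V_t|^2\one_{\{t<\tau_m\}}]$ is bounded, since $L_{\tau_m}$ is square integrable. Under $\Q_m$, the process $M$ has drift $V\alpha^\top$ up to time $\tau_m$. Apply the It\^o isometry to the martingale part of \eqref{V} and the Cauchy--Schwarz inequality to the drift part. This gives
\[
e_m(t)\le C+C\int_{t_0}^t|k(t-s)|^2e_m(s)ds,
\]
where $C$ depends on $\|\alpha\|$ but not on $m$. Multiply by $\e^{-\lambda t}$, with $\lambda$ so large that $C\int_0^{|I|}\e^{-\lambda r}|k(r)|^2dr\le1/2$, and take the supremum over $t$. We find $e_m\le C'$ uniformly in $m$. Therefore
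\[
m\,\Q_m(\tau_m<t_1)\le\E_{\Q_m}\int_{t_0}^{\tau_m}|\alpha|^2|V|ds\le(1+C')\|\alpha\|^2,
\]
and $\E[L_{t_1}]\ge\Q_m(\tau_m=t_1)\to1$. So $L$ is a martingale. The last claim follows from $e_m\le C'$ by monotone convergence.
\end{proof}

\begin{lemma}\label{L:mart}
In any system, let $h\in\Dcal(I)$.
\begin{enumerate}
\item\label{m1} If $h$ is real, then $\E[\e^{Z_{t_1}}\mid\Fcal_{t_0}]=\e^{Z_{t_0}}<\infty$.
\item\label{m2} If $\E|\e^{Z_{t_1}}|<\infty$, then $\e^Z$ is a martingale.
\item\label{m3} Let $\im z>0$, let $t\in I$, and let $C$ be an $\Fcal_t$-measurable complex random variable. If $\im((C+Z_{t_1})/z)\ge0$ almost surely, then $\im((C+Z_t)/z)\ge0$ almost surely.
\end{enumerate}
\end{lemma}

\begin{proof}
Let $L$ and $\Q$ be given by Lemma~\ref{L:gir} with $\alpha=\re\varphi$. By \eqref{dZ}, $\e^{Z-Z_{t_0}}$ is a local martingale, and
\[
|\e^{Z_t}|=|\e^{Z_{t_0}}|\,L_t\,\exp\Big(\frac12\int_{t_0}^t(\im\varphi)V(\im\varphi)^\top ds\Big).
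\]
If $h$ is real then so is $\varphi$, which gives \ref{m1}. In general the last factor is nondecreasing. Hence $|\e^{Z_\tau}|\le\E[|\e^{Z_{t_1}}|\mid\Fcal_\tau]$ for every stopping time $\tau$ with values in $I$. Under the assumption of \ref{m2}, the local martingale $\e^Z$ is thus of class (D).

For \ref{m3}, put $\chi=\varphi/z$. Expanding in real and imaginary parts gives
\[
\im(z\chi V\chi^\top)=2(\im\chi)V\alpha^\top+(\im z)\,\chi V\bar\chi^\top.
\]
Consequently
\[
d\im(Z_t/z)=(\im\chi)\,(dM_t-V_t\alpha^\top dt)-\frac{\im z}2\,\chi V_t\bar\chi^\top dt.
\]
By the moment bound in Lemma~\ref{L:gir}, $\im((Z-Z_{t_0})/z)$ is a $\Q$-supermartingale. Since $\Q$ is equivalent to $\P$, the claim follows.
\end{proof}

\section{The maximal domain of the transform formula}\label{S:domain}

We use two conditions:
\begin{align}
&\text{the ranges of the matrices $a(\E[X_t])$, $t\ge0$, span $U$;}\label{red}\\
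&\text{the range of $a(X_0)$ is $U$.}\label{int}
\end{align}

Condition \eqref{red} is only a normalization. Let $P$ be the orthogonal projection onto the span of those ranges. If $Pv=0$, then $\E[v^\top a(X_t)v]=0$, so $v^\top\sigma(X_t)=0$. Thus $X$ still solves \eqref{SVE} after $\sigma$ and $A^i$ are replaced by $P\sigma$ and $PA^iP$, and the new coefficients satisfy \eqref{red}.

Condition \eqref{int} implies \eqref{red}. It holds whenever $X_0$ is interior to the convex hull of $E$. Indeed, if $a(X_0)v=0$, then the affine function $v^\top a(x)v$ is nonnegative near $X_0$ and zero at $X_0$, so it vanishes identically. Then $a(x)v=0$ near $X_0$, and $A^iv=0$ for all $i$.

\begin{theorem}\label{T:domain}
Let $X$ be an affine Volterra process and let $\xi$ be given by \eqref{xi}. Consider the following statements, where solutions are taken in $L^2$ on $[0,T]$.
\begin{enumerate}[label=(\alph*)]
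\item $\E|\e^\xi|<\infty$.
\item Equation \eqref{Ric} with data $(\re u,\re f)$ has a solution.
\item Equation \eqref{Ric} with data $(u,f)$ has a solution, $\e^Y$ is a martingale, and \eqref{formula} holds.
\end{enumerate}
Then:
\begin{enumerate}
\item\label{d1} Each of (b) and (c) implies (a). If \eqref{Ric} with data $(u,f)$ has a solution, then (a) implies (c).
\item\label{d2} Under \eqref{red}, (b) implies (c). In particular, (c) holds for all purely imaginary data.
\item\label{d3} Under \eqref{int}, the three statements are equivalent.
\end{enumerate}
\end{theorem}

The core of the proof is the following proposition.

\begin{proposition}\label{P:tube}
Consider an elliptic system on $I$. Let $h\in L^2(I,(\C^n)^*)$ and $\eta=\int_Ih\,dM$. If $\E[|\e^\eta|\mid\Fcal_{t_0}]<\infty$ almost surely, then $h\in\Dcal(I)$.
\end{proposition}

\begin{proof}
\emph{Step 1: real $h$.} Take $C$ so large that $\Omega_0=\{\E[\e^\eta\mid\Fcal_{t_0}]\le C\}$ satisfies \eqref{ell}. Suppose that $z\in[0,1]$ and $zh\in\Dcal(I)$, with solution $\varphi$. By Lemma~\ref{L:mart}\ref{m1},
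\[
\frac12F_{t_0}(\varphi^\top\varphi)=\log\E[\e^{z\eta}\mid\Fcal_{t_0}]\le\log(1+C)\quad\text{on $\Omega_0$.}
\]
Integrating over $\Omega_0$ gives $\|\varphi\|^2\le(4/c)\log(1+C)$. By Lemma~\ref{L:det}, the set of such $z$ is open and closed in $[0,1]$. It contains $0$, and therefore $1$.

\emph{Step 2: a holomorphic martingale.} Now let $h$ be complex. By Step 1, $\re h\in\Dcal(I)$. Let $\Rcal$ be the open rectangle with corners $-\varepsilon\pm\ii\varepsilon$ and $1+\varepsilon\pm\ii\varepsilon$. For small $\varepsilon$, we have $\re(zh)\in\Dcal(I)$ at each corner $z$, since $\Dcal(I)$ is open. Let $\Theta$ be the sum of $|\e^{z\eta}|$ over the four corners. Then $|\e^{z\eta}|\le\Theta$ on $\Rcal$ by convexity, and $\E[\Theta\mid\Fcal_{t_0}]<\infty$ by Lemma~\ref{L:mart}\ref{m1}. After conditioning on an event in $\Fcal_{t_0}$ of probability close to one, we may assume that $\E[\Theta\mid\Fcal_{t_0}]$ is bounded.

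Let $\Bcal$ be the Hilbert space of square integrable holomorphic functions on $\Rcal$. Convergence in $\Bcal$ implies locally uniform convergence. The formula
\[
N_t(z)=\E[\e^{z\eta}\mid\Fcal_t]
\]
defines a $\Bcal$-valued martingale, of which we take a c\`adl\`ag version. Note that $N_t(0)=1$.

For $z$ near $0$ we have $zh\in\Dcal(I)$, and the solution $\varphi(\cdot,z)$ is a power series in $z$ that converges absolutely in $L^2(I)$. So for almost every $t$, $\varphi(t,\cdot)$ is holomorphic on a fixed disc around $0$. For $z$ in this disc, Lemma~\ref{L:mart}\ref{m2} and \eqref{dZ} give
\[
dN_t(z)=N_t(z)\varphi(t,z)\sigma_t\,dW_t.
\]
An element of $\Bcal$ is determined by its values along any sequence of distinct points tending to $0$. It follows that $N$ has no jumps, and so is locally bounded. It also follows that, in its Kunita--Watanabe decomposition, the part orthogonal to $W$ vanishes. Thus $N=N_{t_0}+\int H\,dW$, where $H$ is a predictable row vector with entries in $\Bcal$ and $\int_I\|H_t\|_\Bcal^2dt<\infty$ almost surely. Moreover, $dt\otimes\P$-almost everywhere,
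\begin{equation}\label{HN}
H_t(z)=N_t(z)\,\varphi(t,z)\,\sigma_t\quad\text{for all $z$ near $0$.}
\end{equation}

\emph{Step 3: there are no poles.} Fix $t$ such that \eqref{HN} holds almost surely and the conclusion of Lemma~\ref{L:atom} holds. This excludes only a null set of times. For almost every $\omega$, the function $\varphi(t,\cdot)\sigma_t(\omega)$ extends to the meromorphic function $H_t/N_t$ on $\Rcal$. Since $\E[V_t]$ is positive definite, the columns of finitely many of these matrices $\sigma_t(\omega)$ span $\R^n$. So the deterministic function $\varphi(t,\cdot)$ extends meromorphically to $\Rcal$, and \eqref{HN} holds on all of $\Rcal$.

Suppose that $\varphi(t,\cdot)$ has a pole at $z_0$, of order $p\ge1$ and with leading coefficient $v\ne0$. Since $\E|v\sigma_t|^2=v\E[V_t]\bar v^\top>0$, the event $\{v\sigma_t\ne0\}$ has positive probability. On this event, if $N_t$ vanishes to order $\nu$ at $z_0$, then $H_t$ vanishes to order exactly $\nu-p$. Hence, for some integer $j\ge0$,
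\[
\P\big(N_t^{(j)}(z_0)=0,\ H_t^{(j)}(z_0)\ne0\big)>0.
\]
The $j$th derivative at $z_0$ is a continuous linear functional on $\Bcal$, so this contradicts Lemma~\ref{L:atom}. Thus $\varphi(t,\cdot)$ is holomorphic on $\Rcal$ for almost every $t$. The extension is jointly measurable, because it is given by its Taylor series in a conformal coordinate that maps $\Rcal$ onto $\D$ and fixes $0$.

\emph{Step 4: square integrability.} Fix a closed disc $D\subset\Rcal$ and a typical $\omega$. For each $t\in I$, choose a slightly larger circle in $\Rcal$ on which $N_t$ has no zero. By continuity, $|N_s|$ is bounded away from zero on this circle for $s$ near $t$. The maximum principle and \eqref{HN} give, for almost every such $s$,
\[
\sup_{z\in D}|\varphi(s,z)\sigma_s|\le C(t,\omega)\|H_s\|_\Bcal.
\]
By compactness of $I$, we get $\int_I\sup_{z\in D}|\varphi(s,z)\sigma_s|^2ds<\infty$ almost surely. This integral is therefore bounded by a constant on some event satisfying \eqref{ell}. Integrating over that event yields $\sup_{z\in D}\|\varphi(\cdot,z)\|<\infty$.

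So $z\mapsto\varphi(\cdot,z)$ is locally bounded in $L^2(I)$, and hence holomorphic from $\Rcal$ to $L^2(I)$. The equation $\varphi=zh+\frac12\Kcal(\varphi^\top\varphi)$ holds near $z=0$. By the identity theorem it holds at $z=1$.
\end{proof}

The system defined by $X$ need not be elliptic. The next two lemmas deal with this. In both we write $G(t)=a(\E[X_t])=\E[V_t]$, which is continuous in $t$.

\begin{lemma}\label{L:aux}
Assume \eqref{red}. For every $T$, there is an elliptic system with the same kernel $k$ on some interval of length $T$.
\end{lemma}

\begin{proof}
Choose $t_0$ such that $\int_0^{t_0}G(s)ds$ is positive definite on $U$. Let $\vartheta>0$. For each integer $j\ge0$ with $j\vartheta\le t_0+T$, take an independent copy $\sigma^j$ of $\sigma(X)$, started at time $j\vartheta$ and equal to zero before then. Let $W^j$ be its driving Brownian motion, completed by an independent one on $[0,j\vartheta]$. Put $\sigma=(\sigma^0,\sigma^1,\ldots)$ and stack the $W^j$. Then $M$ and $V$ are the sums of the corresponding processes for the copies, so \eqref{V} holds. As $\vartheta\to0$,
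\[
\vartheta\,\E[V_t]=\vartheta\sum_{j\vartheta\le t}G(t-j\vartheta)\to\int_0^tG(s)ds
\]
uniformly on $[0,t_0+T]$. For small $\vartheta$, the restriction to $[t_0,t_0+T]$ is thus elliptic.
\end{proof}

\begin{lemma}\label{L:int}
Assume \eqref{int}. A family of real solutions of \eqref{ric} on $[0,T]$ is bounded in $L^2$ provided that $\|h\|$ and $\int_0^T\varphi G\varphi^\top ds$ are bounded over the family.
\end{lemma}

\begin{proof}
Choose $\varepsilon>0$ such that $G$ is positive definite on $[0,\varepsilon]$. Let $S_0=\R^n$, and let $S_{j+1}$ be spanned by the vectors
\begin{equation}\label{gen}
\Big(\int_0^\varepsilon\phi(r)\,k(r)w\,dr\Big)v,\qquad w\in S_j,\quad v\in\R^n,\quad\phi\in C_c^\infty(0,\varepsilon).
\end{equation}
These subspaces decrease, so $S_{n+1}=S_n$. Let $P_j$ be the orthogonal projection onto $S_j$. We claim that
\begin{equation}\label{coer}
P_n\preceq C\,G(s),\qquad s\le T.
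\end{equation}

Call $w\in\R^n$ \emph{reachable up to time $t$} if there is a predictable vector process $\theta$, with every moment bounded on $[0,t]$, such that $\E[\sigma_s\theta_s]=w$ for all $s\le t$. Such vectors form a subspace. By the Cauchy--Schwarz inequality they satisfy $ww^\top\preceq C\,G(s)$ for $s\le t$. Every $w$ is reachable up to time $\varepsilon$, by taking $\theta_s=\sigma_s^\top G(s)^{-1}w$.

Choose finitely many vectors \eqref{gen}, with $w\in S_n$, that span $S_n$. The corresponding functions $\phi$ are supported in $[\varepsilon_1,\varepsilon]$ for some $\varepsilon_1>0$. Suppose that all of $S_n$ is reachable up to time $t\ge\varepsilon$. Take one of the chosen vectors, and let $\theta$ be the process associated with its $w$. For $t<s\le t+\varepsilon_1$, the integral $\zeta_s=\int_0^s\phi(s-r)\theta_r^\top dW_r$ involves $\theta$ only on $[0,t]$. By \eqref{V},
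\[
\E[\sigma_s\,\sigma_s^\top v\,\zeta_s]=\E[V_s\zeta_s]\,v=\Big(\int_0^\varepsilon\phi(r)\,k(r)w\,dr\Big)v.
\]
The process $\sigma_s^\top v\,\zeta_s$ has bounded moments. So $S_n$ is reachable up to time $t+\varepsilon_1$, and by induction up to time $T$. This proves \eqref{coer}, and hence $\|\varphi P_n\|$ is bounded over the family.

For $w\in S_j$ and almost every $r<\varepsilon$, the symmetric matrix $k(r)w$ has its range in $S_{j+1}$. On $J=[t-\varepsilon,t]\cap[0,T]$, equation \eqref{ric} therefore gives
\[
\|\varphi P_j\|_{L^2(J)}\le\|h\|+\kappa(T)\Big(\|\varphi\|_{L^2(t,T)}^2+\|\varphi P_{j+1}\|_{L^2(J)}^2\Big).
\]
Use this for $j=n-1,\ldots,0$, first with $t=T$, then with $t=T-\varepsilon$, and so on. After finitely many steps we obtain a bound on $\|\varphi\|$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{T:domain}]
Let $h$ be as in \eqref{dict}. Statement (b) says that $\re h\in\Dcal([0,T])$.

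\ref{d1}: Clearly (c) implies (a). The other claims follow from Lemma~\ref{L:mart}\ref{m1}--\ref{m2}, since $Y_0$ is deterministic.

\ref{d2}: Translate $h$ to the interval of the elliptic system in Lemma~\ref{L:aux}. If (b) holds, Lemma~\ref{L:mart}\ref{m1} applied to $\re h$ in that system verifies the hypothesis of Proposition~\ref{P:tube}. Hence $h\in\Dcal([0,T])$, and \ref{d1} gives (c).

\ref{d3}: It remains to show that (a) implies (b), and we may take $h$ real. Put $\eta=\xi-\E[\xi]$. If $z\in[0,1]$ and $zh\in\Dcal([0,T])$, its solution satisfies
\[
\frac12\int_0^T\varphi G\varphi^\top ds=\log\E[\e^{z\eta}]\le\log(1+\E[\e^\eta]).
\]
By Lemma~\ref{L:int} these solutions are bounded in $L^2$. By Lemma~\ref{L:det} the set of such $z$ is open and closed in $[0,1]$, so it contains $1$.
\end{proof}

\begin{example}\label{E:sharp}
Neither condition can be dropped. Take $d=2$ and $X_0=0$.

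For \eqref{red}, let $X\equiv0$, $K\equiv\id$, $b=0$, $A^0=0$, and $A(v)=(v_1^2-v_2^2,\,2v_1v_2)$. With $u=(0,-\ii)$ and $f=0$, statement (b) holds. But $\psi_1+\ii\psi_2=2/(2-t)$ explodes.

For \eqref{int}, let $K=\diag(\one_{[1,\infty)},1)$, $b(x)=(1,x_1)^\top$ and $a(x)=\diag(0,x_2)$. Then $X_{1,t}=(t-1)^+$, and $X_2$ is a square-root diffusion that stays at zero until time $1$. Condition \eqref{red} holds. With $T=1$, $u=(0,4)$ and $f=0$ we have $\xi=0$, but $\psi_2=4/(1-2t)$ explodes.
\end{example}

\begin{remark}
The normalization \eqref{red} depends only on $(K,a,b,X_0)$. Applying \ref{d2} with imaginary $f$ therefore shows that these data determine the law of $X$, for every kernel and state space. Pathwise uniqueness, on the other hand, fails already for the rough Heston model; see \citet{Hub} and \citet{Neu}.
\end{remark}

\section{Continuation to the cut plane}\label{S:pick}

In this section $u$ and $f$ are real. We write $Y(z)$ for the process \eqref{Y} associated with the data $(zu,zf)$.

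\begin{theorem}\label{T:pick}
Let $X$ be an affine Volterra process, normalized so that \eqref{red} holds. Let $\xi$ be given by \eqref{xi} with real $u$ and $f$.
\begin{enumerate}
\item\label{p1} For every $z\in\C\setminus\R$, equation \eqref{Ric} with data $(zu,zf)$ has a unique solution in $L^2$ on $[0,T]$. The solution is holomorphic in $z$.
\item\label{p2} For each $t\le T$, there is an $\Fcal_t$-measurable random measure $\mu_t$, carried by a deterministic compact interval and with total mass $\frac12\Var(\xi\mid\Fcal_t)$, such that
\begin{equation}\label{pick}
Y_t(z)=z\,\E[\xi\mid\Fcal_t]+\int\frac{z^2}{1-sz}\,\mu_t(ds),\qquad z\in\C\setminus\R.
\end{equation}
\item\label{p3} The conditional law of $\xi$ given $\Fcal_t$ is infinitely divisible. Its Gaussian part has variance $2\mu_t(\{0\})$, and its L\'evy measure has the density
\begin{equation}\label{levy}
x\mapsto\int_{\{s\colon sx>0\}}|s|^{-3}\e^{-x/s}\mu_t(ds).
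\end{equation}
\end{enumerate}
\end{theorem}

The density \eqref{levy} is completely monotone in $|x|$ on each half-line. So the law of $\xi$ lies in the Goldie--Steutel--Bondesson class; see \citet{BMS}. Since \eqref{red} can always be arranged, this conclusion holds for every affine Volterra process.

Lemma~\ref{L:mart}\ref{m3} shows that $Y_t(z)/z$ has nonnegative imaginary part at each point of the upper half-plane where it is defined. This alone does not rule out singularities there. The following proposition does.

\begin{proposition}\label{P:pick}
Suppose that there is an elliptic system on $I$. Then $zh\in\Dcal(I)$ for every real $h\in L^2(I,(\R^n)^*)$ and every $z$ with $\im z>0$.
\end{proposition}

In the proof we use the following fact. If $\zeta\mapsto q(\zeta)$ is holomorphic with values in $L^1(I)$, then $\zeta\mapsto F_t(q(\zeta))$ has an almost surely holomorphic version. Indeed, its Taylor series converge almost surely, because $\E|F_t(q)|\le C\|q\|_1$.

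\begin{proof}
Fix $\varrho\in(0,1)$ and let
\[
z=z(\zeta)=\ii\,\frac{1+\varrho\zeta}{1-\varrho\zeta},\qquad\zeta\in\D,\qquad R=\sup_\D|z|<\infty.
\]
As $\varrho\uparrow1$, the sets $z(\D)$ exhaust the upper half-plane. So it suffices to prove that $z(\zeta)h\in\Dcal(I)$ for all $\zeta\in\D$.

By Proposition~\ref{P:tube}, $\ii h\in\Dcal(I)$. Hence $z(\zeta)h\in\Dcal(I)$ for $\zeta$ near $0$. Write the solution as $z\chi$, so that
\begin{equation}\label{chi}
\chi=h+\Kcal p,\qquad p=\frac z2\chi^\top\chi.
\end{equation}
A subscript $j$ will denote the $j$th Taylor coefficient at $\zeta=0$. Lemma~\ref{L:mart}\ref{m3}, applied with $C=-\ii\int_{t_0}^th\,dM$, gives $\im F_t(p_0)\ge0$. The main task is to prove that
\begin{equation}\label{goal}
|F_t(p_j)|\le2\im F_t(p_0),\qquad j\ge1,
\end{equation}
at every point $t$ of the dyadic partitions of $I$.

\emph{Step 1: a smoothing operator.} For $\delta>0$ and a scalar or vector-valued holomorphic function $\Phi$ on $\D$, let
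\[
(S_\delta\Phi)(\zeta)=\sum_{j\ge0}\e^{-\delta^2j^2}\Phi_j\zeta^j.
\]
This is the average of $\Phi(\e^{\ii\theta}\zeta)$ over a centered Gaussian $\theta$ with variance $2\delta^2$. Suppose that $\Phi$ is scalar and $\im\Phi\ge0$. Carath\'eodory's inequality says that $|\Phi_j|\le2\im\Phi_0$ for $j\ge1$. Since $\sum_{j\ge1}\e^{-\delta^2j^2}\le1/\delta$, we obtain
\begin{equation}\label{smooth}
\im S_\delta\Phi\ge0,\qquad|S_\delta\Phi-\Phi_0|\le\frac2\delta\im\Phi_0\qquad\text{on $\D$.}
\end{equation}

\emph{Step 2: a splitting scheme.} Let $s_0<\cdots<s_m$ be the dyadic partition of $I$ with mesh $\tau$, and write $I_l=[s_{l-1},s_l]$. Define
\[
\beta(s)=|h(s)|+\int_s^{t_1}|k(r-s)|\,|p_0(r)|dr,\qquad
\delta_l=\tau+16R\,\kappa(\tau)\|\beta\|_{L^2(I_l)}.
\]
Then $\beta\in L^2(I)$. Since $\kappa(\tau)\to0$,
\begin{equation}\label{Delta}
\Delta:=\sum_{l=1}^m\delta_l^2\le2\tau|I|+2(16R)^2\kappa(\tau)^2\|\beta\|^2\to0\quad\text{as $\tau\to0$.}
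\end{equation}
Take $\tau$ so small that $R\kappa(\tau)\|\beta\|\le1/8$. By backward induction on $l$, we construct holomorphic maps $q^{(l)}\colon\D\to L^1(I)$, with values vanishing before time $s_l$, such that
\begin{equation}\label{ind}
q^{(l)}(0)=p_0^{s_l},\qquad\im F_{s_l}(q^{(l)}(\zeta))\ge0\quad\text{for all $\zeta\in\D$.}
\end{equation}
Start with $q^{(m)}=0$. Given $q^{(l)}$, put
\[
\tilde q=S_{\delta_l}q^{(l)},\qquad\tilde h=h+\Kcal\tilde q\quad\text{on $I_l$.}
\]
Fix $\zeta\in\D$. Since $\tilde q$ vanishes on $I_l$, \eqref{fub} gives
\begin{equation}\label{step}
F_{s_{l-1}}(\tilde q)+\int_{I_l}\tilde h\,dM=F_{s_l}(\tilde q)+\int_{I_l}h\,dM.
\end{equation}
By \eqref{smooth} and \eqref{ind}, we have $\im F_{s_l}(\tilde q)\ge0$ and
\[
\re\big(zF_{s_l}(\tilde q)\big)\le\re\big(zF_{s_l}(p_0)\big)+\frac{2R}{\delta_l}\im F_{s_l}(p_0).
\]
Apply \eqref{fub} to $p_0^{s_l}$ and combine with \eqref{step}. This yields
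\[
\re\int_{I_l}z\tilde h\,dM\le C+\int_{I_l}\gamma\,dM,\qquad
\gamma=\re\big(zh+z\Kcal p_0^{s_l}\big)+\frac{2R}{\delta_l}\im\Kcal p_0^{s_l},
\]
where $C$ is finite and $\Fcal_{s_{l-1}}$-measurable. Now $|\gamma|\le R(1+2/\delta_l)\beta$, so $\kappa(\tau)\|\gamma\|_{L^2(I_l)}\le1/4$ by the choice of $\tau$ and $\delta_l$. Hence the real function $\gamma$ lies in $\Dcal(I_l)$. By Lemma~\ref{L:mart}\ref{m1}, $z\tilde h$ satisfies the hypothesis of Proposition~\ref{P:tube} on $I_l$. Thus $z\tilde h\in\Dcal(I_l)$ for every $\zeta\in\D$.

Write the solution on $I_l$ as $z\chi^\tau$. It is holomorphic in $\zeta$. Set
\[
p^\tau=\frac z2(\chi^\tau)^\top\chi^\tau\quad\text{on $I_l$},\qquad q^{(l-1)}=p^\tau\one_{I_l}+\tilde q.
\]
At $\zeta=0$ we have $\tilde q=p_0^{s_l}$, so $\chi^\tau=\chi_0$ by uniqueness. This gives the first half of \eqref{ind} for $l-1$. For the second half, apply Lemma~\ref{L:mart}\ref{m3} on $I_l$, with data $z\tilde h$, time $t=s_{l-1}$ and $C=zF_{s_{l-1}}(\tilde q)$. The quantity $(C+Z)/z$ ends at the value \eqref{step}, whose imaginary part is nonnegative. It starts at $F_{s_{l-1}}(q^{(l-1)})$. The induction is complete.

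\emph{Step 3: convergence of Taylor coefficients.} The functions $\chi^\tau$ and $p^\tau$ are now defined on all of $I$, and $\chi^\tau_0=\chi_0$. Let $j\ge1$. Each smoothing multiplies $j$th coefficients by $\e^{-\delta_l^2j^2}$, and any product of distinct factors of this kind lies in $[1-j^2\Delta,1]$. Therefore
\begin{equation}\label{err}
\|\chi_j^\tau-\Kcal p_j^\tau\|\le j^2\Delta\,\kappa(|I|)\|p_j^\tau\|_1,\qquad
\|q^{(l)}_j-(p_j^\tau)^{s_l}\|_1\le j^2\Delta\|p_j^\tau\|_1.
\end{equation}
Since $z(0)=\ii$,
\[
p_j^\tau=\frac\ii2\big(\chi_0^\top\chi_j^\tau+(\chi_j^\tau)^\top\chi_0\big)+\Pi_j(\chi_0^\tau,\ldots,\chi_{j-1}^\tau),
\]
where $\Pi_j$ is a continuous quadratic map into $L^1(I)$ that does not depend on $\tau$. The coefficients of \eqref{chi} obey the same formula, and $\chi_j=\Kcal p_j$.

Suppose that $\chi_i^\tau\to\chi_i$ in $L^2$ for all $i<j$. Subtract the two equations and invert $\id-\Kcal(\ii\chi_0^\top\,\cdot\,)$ by Lemma~\ref{L:det}\ref{a1}. We obtain
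\[
\|\chi_j^\tau-\chi_j\|\le o(1)+C_j\Delta\,(1+\|\chi_j^\tau\|).
\]
By \eqref{Delta} and induction on $j$, it follows that $\chi_j^\tau\to\chi_j$ in $L^2$ and $p_j^\tau\to p_j$ in $L^1$ for every $j$.

Now fix a dyadic point $t$, so that $t=s_l$ for some $l=l(\tau)$ once $\tau$ is small. Carath\'eodory's inequality and \eqref{ind} give $|F_t(q_j^{(l)})|\le2\im F_t(p_0)$. By \eqref{err}, $q_j^{(l)}\to p_j^t$ in $L^1(I)$. This proves \eqref{goal}.

\emph{Step 4: continuation.} Ellipticity, \eqref{fub} and \eqref{goal} give, for every dyadic $t$ and every $j\ge0$,
\[
c\,\|\Kcal p_j^t\|_{L^2(t_0,t)}^2\le\E\Big|\int_{t_0}^t\Kcal p_j^t\,dM\Big|^2\le\E|F_t(p_j)|^2\le4\,\E|F_t(p_0)|^2.
\]
So $\|\Kcal p_j^t\|_{L^2(t_0,t)}\le C_1$, with $C_1$ independent of $t$ and $j$. Fix $r<1$ and choose a dyadic mesh $\tau$ such that
\[
\kappa(\tau)\,R\Big(\|h\|+\frac{C_1}{1-r}\Big)\le\frac14.
\]
Suppose that \eqref{chi} is solvable on $[s_l,t_1]$ for all $|\zeta|<r$; for $l=m$ this is vacuous. The solution is holomorphic in $\zeta$, so on that interval $p=\sum_j\zeta^jp_j$, with convergence in $L^1$. To extend the solution to $I_l$, we must solve \eqref{ric} there with data
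\[
z\Big(h+\sum_{j\ge0}\zeta^j\,\Kcal p_j^{s_l}\Big).
\]
By the choice of $\tau$, Lemma~\ref{L:det}\ref{a4} applies to these data. By induction, $z(\zeta)h\in\Dcal(I)$ for all $|\zeta|<r$. Since $r<1$ was arbitrary, the proof is complete.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{T:pick}]
Part \ref{p1} follows from Lemma~\ref{L:aux}, Proposition~\ref{P:pick}, Lemma~\ref{L:det} and complex conjugation.

For \ref{p2}, we work with the system defined by $X$. The solution $\varphi_z$ also exists for $|z|<\varepsilon$, for some $\varepsilon>0$, and $\varphi_z=zh+O(z^2)$. The function
\[
\Phi(z)=\frac{Y_t(z)}z-\E[\xi\mid\Fcal_t]=\frac1{2z}F_t(\varphi_z^\top\varphi_z)
\]
therefore has a version that is holomorphic on $(\C\setminus\R)\cup\{|z|<\varepsilon\}$. It satisfies
\[
\Phi(\bar z)=\overline{\Phi(z)},\qquad\Phi(0)=0,\qquad\Phi'(0)=\frac12F_t(h^\top h)=\frac12\Var(\xi\mid\Fcal_t).
\]
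By Lemma~\ref{L:mart}\ref{m3}, $\im\Phi\ge0$ on the upper half-plane. Thus $w\mapsto-\Phi(1/w)$ is a Pick function that is holomorphic off $[-1/\varepsilon,1/\varepsilon]$, real on the rest of the real line, and zero at infinity. By Nevanlinna's representation theorem \citep[Chapter~3]{Akh}, it equals $\int(s-w)^{-1}\mu_t(ds)$ for a finite measure $\mu_t$ on that interval, of mass $\Phi'(0)$. This is \eqref{pick}. The measure is $\Fcal_t$-measurable because its moments are.

For \ref{p3}, Theorem~\ref{T:domain} shows that $\e^{Y_t(z)}$, $z\in\ii\R$, is the conditional characteristic function of $\xi$. For $s\ne0$ and $\re(sz)<1$,
\begin{equation}\label{LK}
\frac{z^2}{1-sz}=\int_{\{x\colon sx>0\}}(\e^{zx}-1-zx)\,|s|^{-3}\e^{-x/s}dx.
\end{equation}
Inserting this into \eqref{pick} gives a L\'evy--Khintchine formula with the stated characteristics.
\end{proof}

The last part of the next corollary gives all real exponential moments, even when \eqref{int} fails and the real equation explodes.

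\begin{corollary}\label{C:bounds}
In the setting of Theorem~\ref{T:pick}, the following hold.
\begin{enumerate}
\item $|\E[\e^{\ii\xi}]|\ge\exp(-\frac12\Var\xi)$, with equality only if $\xi$ is Gaussian or constant.
\item $|Y_0(z)-z\E[\xi]|\le|z|^2\Var\xi\,/\,(2|\sin\arg z|)$ for $z\notin\R$.
\item $\E[\e^\xi]<\infty$ if and only if $\mu_0([1,\infty))=0$ and $\int(1-s)^{-1}\mu_0(ds)<\infty$. In that case $\log\E[\e^\xi]=\lim_{\varepsilon\downarrow0}Y_0(1+\ii\varepsilon)$.
\end{enumerate}
\end{corollary}

\begin{proof}
Part (i) follows from $\re Y_0(\ii)=-\int(1+s^2)^{-1}\mu_0(ds)$, and (ii) from $|1-sz|\ge|\sin\arg z|$. For an infinitely divisible law, an exponential moment is finite exactly when the corresponding L\'evy--Khintchine integral converges, and it is then given by that formula \citep[Theorem~25.17]{Sato}. At $z=1$, the integral in \eqref{LK} diverges for $s\ge1$. Tonelli's theorem gives the criterion in (iii), and dominated convergence gives the limit.
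\end{proof}

\begin{example}
The class of laws in Theorem~\ref{T:pick} is sharp in the following sense. For $s\ne0$, let $dX_t=\sqrt{2|s|X_t}\,dW_t$ and $\xi={\rm sgn}(s)X_1$. Then $\mu_0$ is the point mass at $s$ with weight $|s|X_0$. Brownian motion gives a point mass at $0$. By taking independent sums, every finitely supported measure occurs as $\mu_0$.

The theorem does not extend to joint laws. If $W$ is a planar Brownian motion, then $WW^\top$ is an affine diffusion whose marginals are not infinitely divisible \citep{Levy}. It does not extend to processes with jumps either, as the Poisson process shows.
\end{example}

\section{The Volterra Heston model}\label{S:heston}

Let $K\in L^2_{\rm loc}(\R_+,\R)$, and suppose that $(\log S,v)$ is a continuous $\R\times\R_+$-valued solution of
\[
\frac{dS_t}{S_t}=\sqrt{v_t}\,dW_{1,t},\qquad
v_t=v_0+\int_0^tK(t-s)\big(\lambda(\theta-v_s)ds+\nu\sqrt{v_s}\,dW_{2,s}\big),
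\]
where $W_1$ and $W_2$ have correlation $\rho\in[-1,1]$. Sufficient conditions for existence are given in \citet[Theorem~7.1]{ALP}. They cover the rough Heston kernel $K(t)=t^{\alpha-1}/\Gamma(\alpha)$ with $\alpha\in(\frac12,1)$. For $\xi=z\log S_T$, equation \eqref{Ric} reduces to $\psi_1=z$ and
\begin{equation}\label{hes}
\psi_2=K*\Big(\frac{z^2-z}2+(\rho\nu z-\lambda)\psi_2+\frac{\nu^2}2\psi_2^2\Big).
\end{equation}

\begin{corollary}\label{C:heston}
Let $v_0>0$ and $T<\infty$.
\begin{enumerate}
\item The real $z$ with $\E[S_T^z]<\infty$ form an open interval $(z_-,z_+)$ containing $0$.
\item Equation \eqref{hes} has a solution in $L^2(0,T)$ if and only if $z$ belongs to the cut plane $(\C\setminus\R)\cup(z_-,z_+)$. In particular, it has a global solution for every non-real $z$.
\item The function $\e^{Y_0(z)}$ is holomorphic and has no zeros on the cut plane, and it equals $\E[S_T^z]$ for $z_-<\re z<z_+$.
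\item The law of $\log S_T$ belongs to the Goldie--Steutel--Bondesson class.
\end{enumerate}
\end{corollary}

\begin{proof}
The matrix $a(x)$ is $x_2$ times a fixed matrix, so $v_0>0$ implies \eqref{int}. By Theorem~\ref{T:domain}\ref{d3}, for real $z$ the moment is finite exactly when \eqref{hes} is solvable. The set of such $z$ is convex by H\"older's inequality and open by Lemma~\ref{L:det}. The remaining claims follow from Theorems~\ref{T:domain} and~\ref{T:pick}.
\end{proof}

In terms of the Fourier variable $\omega=-\ii z$, the characteristic exponent is thus holomorphic on the whole half-plane $\re\omega>0$. This proves the analyticity assumption of \citet[Section~2.2]{BIL}. Their second assumption, on the asymptotics of $\psi_2$ as $|z|\to\infty$, is not addressed here.

\appendix

\section{The deterministic equation}

\begin{lemma}\label{L:det}
With the notation of Section~\ref{S:sys}, the following hold.
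\begin{enumerate}
\item\label{a1} For $\gamma\in L^2(I,(\C^n)^*)$, the operator $\chi\mapsto\chi-\Kcal(\gamma^\top\chi)$ is invertible on $L^2(I,(\C^n)^*)$. The norm of the inverse is bounded uniformly over bounded sets of $\gamma$.
\item\label{a2} The set $\Dcal(I)$ is open. The solution of \eqref{ric} is unique, holomorphic in $h$, and real if $h$ is real.
\item\label{a3} If $h_m\in\Dcal(I)$, $h_m\to h$, and the solutions are bounded in $L^2$, then $h\in\Dcal(I)$.
\item\label{a4} If $\kappa(|I|)\|h\|\le1/4$, then $h\in\Dcal(I)$.
\end{enumerate}
\end{lemma}

\begin{proof}
Use the equivalent norm $\|\chi\|_{(\lambda)}=\|\e^{-\lambda(t_1-\cdot)}\chi\|$. The Young and Cauchy--Schwarz inequalities give
\[
\|\Kcal(\gamma^\top\chi)\|_{(\lambda)}\le\|\e^{-\lambda\cdot}k\|_{L^2(0,|I|)}\,\|\gamma\|\,\|\chi\|_{(\lambda)}.
\]
The first factor on the right tends to zero as $\lambda\to\infty$, so a Neumann series proves \ref{a1}. Two solutions $\varphi,\varphi'$ with data $h,h'$ satisfy
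\[
\varphi-\varphi'-\frac12\Kcal\big((\varphi+\varphi')^\top(\varphi-\varphi')\big)=h-h'.
\]
Together with \ref{a1}, this gives uniqueness. It also shows that the solutions in \ref{a3} form a Cauchy sequence, whose limit solves the equation with data $h$. Uniqueness and conjugation show that real data have real solutions. The derivative of the polynomial map $\varphi\mapsto\varphi-\frac12\Kcal(\varphi^\top\varphi)$ is invertible by \ref{a1}, so the inverse function theorem gives the rest of \ref{a2}. Under the assumption of \ref{a4}, the map $\varphi\mapsto h+\frac12\Kcal(\varphi^\top\varphi)$ is a contraction of the closed ball of radius $2\|h\|$.
\end{proof}

\section{Zeros of Hilbert space valued martingales}

The proof below uses a one-step Euler approximation, an idea taken from \citet{FP}. What matters for us is that the exceptional set of times does not depend on the functional.

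\begin{lemma}\label{L:atom}
Let $\Bcal$ be a separable complex Hilbert space, and let $N=N_{t_0}+\int H\,dW$ on $I$. Here $N_{t_0}$ is $\Fcal_{t_0}$-measurable, and $H$ is a predictable row vector with entries in $\Bcal$ such that $\int_I\|H_t\|_\Bcal^2dt<\infty$ almost surely. Then for almost every $t\in I$,
\[
\P(\ell N_t=0,\ \ell H_t\ne0)=0\quad\text{for every continuous linear functional $\ell$ on $\Bcal$.}
\]
\end{lemma}

\begin{proof}
By stopping, we may assume that $\E\int_I\|H_s\|_\Bcal^2ds<\infty$. The Lebesgue differentiation theorem for Bochner integrals shows that almost every $t>t_0$ satisfies $\E\|H_t\|_\Bcal^2<\infty$ and
\[
\frac1\varepsilon\int_{t-\varepsilon}^t\E\|H_s-H_t\|_\Bcal^2ds\to0\quad\text{as $\varepsilon\downarrow0$.}
\]
Fix such a $t$. Since $H_t$ is $\Fcal_{t-}$-measurable, $H^\varepsilon=\E[H_t\mid\Fcal_{t-\varepsilon}]$ converges to $H_t$ in mean square. By the It\^o isometry,
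\[
\E\big\|N_t-N_{t-\varepsilon}-H^\varepsilon(W_t-W_{t-\varepsilon})\big\|_\Bcal^2=o(\varepsilon).
\]
Hence, for any $\ell$ and any $\delta,\theta>0$,
\[
\P(\ell N_t=0,\ |\ell H_t|>2\delta)\le
\P\big(|\ell N_{t-\varepsilon}+\ell H^\varepsilon(W_t-W_{t-\varepsilon})|\le\theta\sqrt\varepsilon,\ |\ell H^\varepsilon|>\delta\big)+o(1).
\]
Condition on $\Fcal_{t-\varepsilon}$. On $\{|\ell H^\varepsilon|>\delta\}$, either the real or the imaginary part of $\ell H^\varepsilon(W_t-W_{t-\varepsilon})$ is Gaussian with variance at least $\delta^2\varepsilon/2$. So the probability on the right is at most $2\theta/\delta$. Let $\varepsilon$, $\theta$ and $\delta$ tend to zero, in this order.
\end{proof}

\end{document}
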